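\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{Necessary and sufficient stability conditions for power networks with time-varying inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Virtual inertia can be changed in real time, and badly timed changes can destabilize a power network. Kasis, Timotheou and Polycarpou proved local convergence for bounded Lipschitz inertia whose growth rate stays below twice the passivity margin $\rho_j$ of the local power supply, and left the case of jumps open. We give a convergence condition for bounded measurable inertia that contains theirs. For periodic inertia, on every network, the condition is also necessary, up to an arbitrarily small margin, for stability against all supply dynamics with given constants. It yields a locally verifiable bound on the size and frequency of jumps and, for identical buses, the exact range within which inertia may be switched arbitrarily. We also settle the rate bound. Below $2\rho_j$, neither continuity nor boundedness is needed. The rate $2\rho_j$ itself is admissible for analytic supply dynamics. For every linear supply, any larger rate destabilizes some network.
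\end{abstract}

\section{Introduction}

\textbf{Motivation and literature review:}
As converters replace synchronous machines, the inertia of the power grid becomes smaller and varies with time \cite{ulbig}. It also becomes a control variable, and several proposed schemes switch or adapt it during a transient \cite{alipoor}, \cite{fritzsch}. Operators therefore need to know which variations are safe.

For linearized networks, stochastic inertia is analysed in \cite{guo}, and \cite{srivastava} designs angle and frequency feedback that stabilizes a switched model through a common Lyapunov function. For constant inertia, decentralized conditions have been obtained from passivity \cite{kasis17}, and from multipliers combined with the susceptances at each bus \cite{pates}.

The closest work is that of Kasis, Timotheou and Polycarpou \cite{ktp}, which treats nonlinear power flows and nonlinear supply dynamics. Suppose that the supply at bus $j$ is input strictly passive with constant $\rho_j$. Their main theorem gives local convergence to the set of equilibria if each inertia $M_j$ is bounded, is globally Lipschitz, and satisfies
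\begin{equation}\label{old}
\dot M_j\le 2\rho_j-\epsilon_j,\qquad \epsilon_j>0 .
\end{equation}
They leave locally verifiable bounds on jumps as an open problem. The optimality of \eqref{old} is also undecided there: their simulations show instability only from $2.8$ times this rate, and their instability theorem assumes an overshoot property of the solutions.

\textbf{Contribution:}
We replace \eqref{old} by the positivity of a quadratic form and prove a converse. Upward jumps require one more constant $K_j$, which is finite for every smooth, exponentially stable supply. The results are as follows.
\begin{enumerate}[(i)]
\item Positivity of the form gives convergence to a single equilibrium for bounded measurable inertia (Theorem~\ref{thm:main}). This contains \cite[Thm.~1]{ktp} and gives a local test that allows jumps (Corollary~\ref{cor:local}).
\item For periodic inertia the condition is necessary, up to its margin, on every network (Theorem~\ref{thm:converse} and Corollary~\ref{cor:exact}).
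\item Under a pure rate bound, the regularity and boundedness hypotheses of \cite{ktp} can be dropped. Alternatively, for analytic supplies, $\epsilon_j$ can be dropped (Theorem~\ref{thm:rate}). The constant $2$ is optimal for every linear supply (Theorem~\ref{thm:linear}).
\end{enumerate}
Necessity in (ii) refers to all locally Lipschitz supplies with the given constants, the regularity class used in \cite{ktp}. Proposition~\ref{prop:sine} shows that it fails if only linear supplies are allowed.

The sufficiency proof uses a multiplier of Popov type, in the spirit of \cite{megran}. The converse starts from the lossless S-procedure of \cite{megtre}, which also underlies the converse passivity theorems of \cite{khong}. The construction of a destabilizing nonlinearity from periodic signals has a precedent in \cite{seiler}. Here that construction must produce finite-dimensional, time-invariant and stable dynamics at each bus.

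\textbf{Paper structure:}
Section~\ref{sec:problem} describes the model and Section~\ref{sec:supply} the conditions on the supply. Section~\ref{sec:stab} contains the stability results, Section~\ref{sec:ex} gives examples, and Section~\ref{sec:instab} contains the converse results. Section~\ref{sec:conc} concludes. The proofs are in the Appendix.

\textbf{Notation:}
We write $|\cdot|$ for the Euclidean norm, $\mathbf 1$ for the vector of ones and $e_j$ for the $j$th unit vector. Sines and cosines of vectors act entrywise. The space $H^1_0$ consists of the signals $w:[0,\infty)\to\R^n$ with $w,\dot w\in L^2$ and $w(0)=0$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Problem formulation}\label{sec:problem}

\subsection{Network model}
We use the model of \cite{ktp}. The network is a connected graph with $n\ge2$ buses and incidence matrix $H$, and $k\sim j$ means that buses $k$ and $j$ are adjacent. The lines are lossless, with susceptances $B_{jk}>0$ collected in a diagonal matrix $B$. The angle differences $\eta$ and frequency deviations $\omega$ obey
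\begin{equation}\label{net}
\dot\eta=H^T\omega,\qquad M(t)\dot\omega=-p^L+s-HB\sin\eta .
\end{equation}
Here $p^L$ is a constant load and $M=\diag(M_j)$. Each $M_j$ is measurable and satisfies $M_j(t)\ge M_j^0$, where $M_j^0>0$ is the physical inertia.

\subsection{Power supply dynamics}
The net supply $s_j$, which includes generation, controllable demand and damping, is given by
\begin{equation}\label{supply}
\dot x_j=f_j(x_j,-\omega_j),\qquad s_j=g_j(x_j,-\omega_j),
\end{equation}
with $f_j,g_j$ locally Lipschitz. Let $\beta=(\eta,\omega,x)$. Since $M_j\ge M^0_j$, the system has unique local Carath\'eodory solutions, and $\beta$ is continuous across jumps of $M$.

\subsection{Problem statement}
\begin{problem}\label{prob}
Characterize the inertia trajectories under which an equilibrium of \eqref{net}--\eqref{supply} is stable for all supply dynamics with given constants. Deduce locally verifiable conditions that allow jumps.
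\end{problem}

\section{Conditions on power supply dynamics}\label{sec:supply}

\subsection{Equilibrium analysis}
Fix an equilibrium. Its frequencies are all equal, so we may measure $\omega$, $x$ and $s$ from their equilibrium values. The equilibrium becomes $\beta^*=(\eta^*,0,0)$, and the swing equation becomes
\begin{equation}\label{swing}
M\dot\omega=s-z,\qquad z=z(\eta)=HB(\sin\eta-\sin\eta^*).
\end{equation}

\begin{assumption}\label{as:angle}
Every entry of $\eta^*$ lies in $(-\pi/2,\pi/2)$.
\end{assumption}

Put $L(\eta)=HB\diag(\cos\eta)H^T$ and $L=L(\eta^*)$. Then $\dot z=L(\eta)\omega$, and $L$ is a Laplacian with positive weights. If $\eta,\eta'$ are near $\eta^*$ and $\eta-\eta'=H^T\theta$, then
\begin{equation}\label{mono}
\theta^T\big(z(\eta)-z(\eta')\big)\ge c|\eta-\eta'|^2 .
\end{equation}
Taking $\theta\perp\mathbf 1$ gives $|\eta-\eta'|\le C|z(\eta)-z(\eta')|$.

Equilibria are not isolated when the graph has cycles, so we use the following notion.

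\begin{definition}
The equilibrium $\beta^*$ is \emph{convergent} if it is Lyapunov stable and every solution that starts sufficiently near it tends to a single equilibrium $(\eta^\infty,0,0)$.
\end{definition}

\subsection{Passivity and stiffness conditions}
The first condition is taken from \cite{ktp}.

\begin{assumption}\label{as:pass}
For each $j$, the origin is asymptotically stable for $\dot x_j=f_j(x_j,0)$. There are $\rho_j>0$ and a locally positive definite $C^1$ function $V_j(x_j)$ such that, near the origin,
\[
\dot V_j\le-\omega_js_j-\rho_j\omega_j^2 .
\]
\end{assumption}

Asymptotic stability implies local input-to-state stability (ISS) \cite{sontag}. That is, small initial states and uniformly small inputs give uniformly small $x_j$, and then $x_j\to0$ if $\omega_j\to0$.

The second condition limits how stiff a spring the supply can imitate.

\begin{assumption}\label{as:stiff}
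For each $j$ a constant $K_j\in(0,\infty]$ is given. If $K_j<\infty$, there is a continuous function $U_j(x_j,\omega_j)$ with $U_j(0,0)=0$ such that
\[
\dot U_j\le-s_j\dot\omega_j+K_j\omega_j^2
\]
holds in integrated form along all trajectories of \eqref{supply} that have Lipschitz input and stay in a fixed neighbourhood of the origin.
\end{assumption}

The choice $K_j=\infty$ imposes nothing, and is the setting of \cite{ktp}. A supply that satisfies both assumptions is said to \emph{have constants} $(\rho_j,K_j)$.

\section{Stability analysis}\label{sec:stab}

\subsection{Conditions on time-varying inertia}
Call $\alpha\in[0,\infty)^n$ \emph{admissible} if $\alpha_j=0$ whenever $K_j=\infty$, and use the convention $0\cdot\infty=0$. Put $A=\diag(\alpha_j)$ and $R=\diag(\rho_j-\alpha_jK_j)$. For $w\in H_0^1$ define
\begin{equation}\label{Q}
Q_\alpha(w)=\int_0^\infty\!\!\big[(w+A\dot w)^TM\dot w+w^T(R-AL)w\big]dt .
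\end{equation}

\begin{assumption}\label{as:Q}
The inertia $M$ is bounded, and there are an admissible $\alpha$ and $\epsilon>0$ such that $Q_\alpha(w)\ge\epsilon\int_0^\infty|w|^2dt$ for all $w\in H_0^1$.
\end{assumption}

For Lipschitz $M$ we have $Q_0(w)=\sum_j\int(\rho_j-\dot M_j/2)w_j^2$. The hypotheses of \cite[Thm.~1]{ktp} therefore imply Assumption~\ref{as:Q} with $\alpha=0$. When $\alpha_j>0$, the term $\alpha_jM_j\dot w_j^2$ can absorb upward jumps of $M_j$.

\subsection{Stability theorems}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:angle}--\ref{as:Q}, $\beta^*$ is convergent.
\end{theorem}

To obtain a local test, suppose that for some $\nu_j,\sigma_j\ge0$,
\begin{equation}\label{bucket}
M_j(t)-M_j(t')\le\nu_j(t-t')+\sigma_j,\qquad t\ge t'\ge0 .
\end{equation}
Downward jumps are unrestricted. Upward jumps of size at most $\sigma_j$, at least $\tau$ apart and with growth rate at most $\nu'$ between them, satisfy \eqref{bucket} with $\nu_j=\nu'+\sigma_j/\tau$. Arbitrary variation within $[M_j^0,M_j^0+\sigma_j]$ satisfies it with $\nu_j=0$.

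\begin{corollary}\label{cor:local}
Let Assumptions \ref{as:angle}--\ref{as:stiff} hold, and let $M$ be bounded and satisfy \eqref{bucket}. Put $\delta_j=\sqrt{M_j^0+\sigma_j}-\sqrt{M_j^0}$. Then $\beta^*$ is convergent if, for some admissible $\alpha$ and every $j$,
\begin{equation}\label{local}
\frac{\nu_j}2+\frac{\delta_j^2}{4\alpha_j}+\alpha_jK_j+\sum_{k\sim j}B_{jk}\frac{3\alpha_j+\alpha_k}2<\rho_j .
\end{equation}
The value $\alpha_j=0$ is allowed only if $\sigma_j=0$, and the second term is then omitted. If all $\alpha_j$ are equal, the sum may be replaced by $\alpha_j\lambda_{\max}(L)$.
\end{corollary}

Bus $j$ can check \eqref{local} from its own data and one number from each neighbour. This answers the question on jumps in \cite[Sec.~IV-B]{ktp}. For identical buses, minimizing over a common $\alpha_j$ gives
\begin{equation}\label{identical}
\frac\nu2+\delta\sqrt{K+\lambda_{\max}(L)}<\rho .
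\end{equation}

Without upward jumps, further hypotheses can be removed.

\begin{theorem}\label{thm:rate}
Let Assumptions \ref{as:angle} and \ref{as:pass} hold. For each $j$ let $M_j(t)-\nu_jt$ be non-increasing, where $0\le\nu_j\le2\rho_j$. Then $\beta^*$ is Lyapunov stable. It is convergent in each of the following cases:
\begin{enumerate}[(i)]
\item $\nu_j<2\rho_j$ for all $j$ (here $M$ may be discontinuous and unbounded);
\item $M$ is bounded and uniformly continuous, and all $f_j,g_j$ are real analytic near the origin.
\end{enumerate}
\end{theorem}

\section{Application examples}\label{sec:ex}

We first show that $K_j$ is finite for smooth supplies. Drop the index $j$ and put $u=-\omega$. Let $f,g$ be $C^1$, with linearization $\dot x=Fx+bu$, $s=h^Tx+du$, where $F$ is Hurwitz. If $G$ is the transfer function of the linearization, then Assumption~\ref{as:stiff} holds for every
\begin{equation}\label{Kfreq}
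K>\sup_{\xi\in\R}\{-\xi\im G(i\xi)\},
\end{equation}
and the supremum is finite. Indeed, by the strict KYP lemma \cite{rantzer}, \eqref{Kfreq} gives a symmetric $P$ for which $(uh+Px)^T(Fx+bu)-Ku^2$ is negative definite in $(x,u)$. For $U=\int_0^ug(x,u')du'+\frac12x^TPx$, the quantity $\dot U-s\dot u-Ku^2$ equals this form up to $o(|x|^2+u^2)$.

Next, let $s=\hat f(-\omega)-D\omega$ with $D>0$, $\hat f$ non-decreasing and $\hat f(0)=0$, as for a deadband. This supply has constants $(D,K)$ for every $K>0$, with $U=-\int_0^\omega s\,d\omega'$.

Finally, the governor $\tau\dot x=-x-k\omega$, $s=x-D\omega$, with $\tau,k,D>0$, has constants $(D,k/\tau)$. The functions are $V=\tau x^2/(2k)$ and $U=D\omega^2/2-x\omega+x^2/(2k)$. Take two such buses with $D=\tau=5$, $k=25$ and $M^0=9$, joined by a line with $B=10$ and $\eta^*=0$. Then \eqref{identical} reads $\nu/2+5\delta<5$. The two inertias may thus be switched arbitrarily and independently within $[9,M^1]$ for any $M^1<16$, whereas \eqref{old} allows no jump.

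\section{Inertia induced instability}\label{sec:instab}

\subsection{Conditions for instability}
A violation confined to one finite time window cannot by itself cause Lyapunov instability. The relevant question is whether the violation can be repeated. We write $M^{[T]}$ for the $T$-periodic extension of $M|_{[0,T)}$.

\begin{theorem}\label{thm:converse}
Fix a network satisfying Assumption~\ref{as:angle}, constants $\rho_j>0$ and $K_j\in(0,\infty]$, and a bounded inertia $M$. Suppose that for every admissible $\alpha$ there is $w\in H^1_0$ with $Q_\alpha(w)<0$. Then, for every sufficiently large $T$, there are supplies \eqref{supply} with constants $(\rho_j,K_j)$ that make $\beta^*$ unstable under the inertia $M^{[T]}$. If $M$ is periodic, this holds for $M$ itself.
\end{theorem}

The supplies that we construct have two states each. Their origin is globally exponentially stable for every constant input, and their state tends to zero for every convergent input. They therefore meet all the standing hypotheses of \cite{ktp}.

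\subsection{Instability theorems}
Combining Theorem~\ref{thm:converse} with the stability results solves Problem~\ref{prob} for periodic inertia.

\begin{corollary}\label{cor:exact}
Let Assumption~\ref{as:angle} hold.
\begin{enumerate}[(i)]
\item Let $M$ be bounded and periodic. Then Assumption~\ref{as:Q} holds if and only if there is $\epsilon\in(0,\min_j\rho_j)$ such that $\beta^*$ is stable for all supplies with constants $(\rho_j-\epsilon,K_j)$.
\item Let $M$ be bounded and periodic. Then $\beta^*$ is stable for all supplies satisfying Assumption~\ref{as:pass} with the given $\rho_j$ if and only if every $M_j(t)-2\rho_jt$ agrees almost everywhere with a non-increasing function.
\item Let all buses share $\rho$, $K<\infty$ and $M^0$. If
\[
\sqrt{M^1}-\sqrt{M^0}<\frac{\rho}{\sqrt{K+\lambda_{\max}(L)}},
\]
then $\beta^*$ is convergent for all supplies with these constants and all measurable $M_j(t)\in[M^0,M^1]$. If the reverse strict inequality holds, then $\beta^*$ is unstable for some such supplies and some periodic switching between $M^0$ and $M^1$.
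\end{enumerate}
\end{corollary}

\begin{remark}
By (ii), on any network, one arbitrarily small upward jump per period at a single bus destabilizes some supplies satisfying Assumption~\ref{as:pass}. Jumps therefore cannot be allowed without further information on the supply, such as $K_j$.
\end{remark}

The rate $2\rho_j$ remains optimal when the supplies are prescribed and linear. Here a linear supply is understood to have a Hurwitz state matrix, and $G_j$ denotes its transfer function from $-\omega_j$ to $s_j$.

\begin{theorem}\label{thm:linear}
Let Assumptions \ref{as:angle} and \ref{as:pass} hold with linear supplies. Fix a bus $k$ and $\nu>2\inf_\xi\re G_k(i\xi)$. Replace $B$ by $NB$ in \eqref{swing}. For all sufficiently large $N$ there are constant inertias at the buses $j\ne k$, and a smooth periodic $M_k$ with $\dot M_k\le\nu$, for which $\beta^*$ is unstable.
\end{theorem}

For a minimal realization, the positive real lemma gives Assumption~\ref{as:pass} with $\rho_j=\inf_\xi\re G_j(i\xi)$ whenever this number is positive. Consider caps $\dot M_j\le\nu_j$, with $\nu_j\ge0$, on bounded Lipschitz inertia. By Theorems \ref{thm:rate}(ii) and \ref{thm:linear}, these caps guarantee convergence for all line strengths and inertia levels if and only if $\nu_j\le2\rho_j$ at every bus.

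One might hope that Corollary~\ref{cor:exact}(ii) also holds with linear supplies only. This is false.

\begin{proposition}\label{prop:sine}
Let the network be a tree, and let Assumptions \ref{as:angle} and \ref{as:pass} hold with linear supplies. If $M_j=\bar M_j+\mu_j\cos\Omega t$ with $\Omega>0$, $0\le\mu_j<\bar M_j$ and $\mu_j\Omega<4\rho_j$, then $\beta^*$ is exponentially stable.
\end{proposition}

\section{Conclusion}\label{sec:conc}
Positivity of \eqref{Q} guarantees convergence under bounded measurable inertia. For periodic inertia it is, up to a margin, exactly what stability against all supplies with given constants requires. It leads to local rules for jumps, and the optimal cap on the growth rate is $2\rho_j$. All our stability results are local in the state. We do not claim that the local test \eqref{local} is exact for heterogeneous buses. We also do not characterize the individual trajectories that are safe for linear supplies, which by Proposition~\ref{prop:sine} form a strictly larger set.

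\section*{Appendix}

Throughout, we use the potential energy
\[
V_P(\eta)=\sum_{(j,k)}B_{jk}\int_{\eta^*_{jk}}^{\eta_{jk}}(\sin\phi-\sin\eta^*_{jk})\,d\phi ,
\]
where the sum is over the lines. It is strongly convex near its minimum $\eta^*$, and $\dot V_P=\omega^Tz$.

\emph{Proof of Theorem \ref{thm:main}:}
Define
\[
W(\beta)=V_P+\sum_jV_j+\sum_{j:\alpha_j>0}\alpha_j(U_j+\omega_jz_j).
\]
This function is continuous and vanishes at $\beta^*$. Let $\omega$ be any Lipschitz signal, not necessarily satisfying \eqref{swing}, and let it drive $\eta$ and $x$. Write $q$ for the integrand of \eqref{Q} at $w=\omega$. Assumptions \ref{as:pass} and \ref{as:stiff}, together with $\dot z=L(\eta)\omega$, give in integrated form
\begin{equation}\label{dW}
\dot W\le(\omega+A\dot\omega)^T(M\dot\omega-s+z)-q+\tfrac\epsilon2|\omega|^2 .
\end{equation}
This holds while $\beta$ lies in a ball $\mathcal B_1$ about $\beta^*$ on which the local hypotheses and \eqref{mono} apply, $V_P\ge0$, and $\|A(L(\eta)-L)\|\le\epsilon/2$.

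\emph{Step 1: an $L^2$ bound.}
Let $\mathcal B_2\subset\mathcal B_1$ be a smaller closed ball. Consider a solution with $d=|\beta(0)-\beta^*|$ that stays in $\mathcal B_2$ on $[0,T]$, where $T\ge1$. Continue $\omega$ artificially by
\[
\omega_j(t)=\omega_j(T)e^{-(t-T)/a_j},\qquad t\ge T,
\]
where $a_j=\alpha_j$ if $\alpha_j>0$, and $a_j=a\in(0,1]$ otherwise. By local ISS, if $\mathcal B_2$ is small enough, the driven state stays in $\mathcal B_1$ for every such $a$, and $x\to0$. Since $\eta$ converges and $\omega\to0$, we get $\lim_{t\to\infty}W\ge0$.

The first term on the right of \eqref{dW} vanishes on $[0,T]$. For $t>T$ its $j$th summand vanishes if $\alpha_j>0$. If $\alpha_j=0$, that summand is at most $\omega_j(z_j-s_j)$, because $\omega_j\dot\omega_j\le0$, and so its integral is at most $Ca$. Hence
\[
\int_0^\infty\big(q-\tfrac\epsilon2|\omega|^2\big)dt\le W(\beta(0))+Ca .
\]
By Gronwall's inequality, $|\omega|+|\dot\omega|\le Cd$ almost everywhere on $[0,1]$. Assumption~\ref{as:Q}, applied to $w=\min\{t,1\}\omega$, therefore gives $\int_0^\infty q\ge\epsilon\int_0^\infty|\omega|^2-Cd^2$. Letting $a\to0$ yields
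\begin{equation}\label{L2}
\frac\epsilon2\int_0^T|\omega|^2dt\le W(\beta(0))+Cd^2 ,
\end{equation}
with $C$ independent of $T$.

\emph{Step 2: stability.}
On any unit interval $I\subseteq[0,T]$ we have
\begin{equation}\label{zbound}
\sup_I|z|\le C\sup_I(|\omega|+|x|).
\end{equation}
To see this, note that $s$ and the oscillation of $z$ on $I$ are bounded by the right side. Integrating $\dot\omega_j=(s_j-z_j)/M_j$ over $I$ then bounds $|z_j(t)|\int_IM_j^{-1}$ for each $t\in I$, and $M_j$ is bounded.

Now let $d\to0$. The derivative $\dot\omega$ is bounded on $\mathcal B_2$, so \eqref{L2} gives $\sup_{[0,T]}|\omega|\to0$, uniformly in $T$. The same follows for $x$ by local ISS, for $z$ by \eqref{zbound}, and for $\eta-\eta(0)$ by \eqref{mono}. For small $d$ the solution stays in $\mathcal B_2$ on $[0,1]$, and by these estimates it never reaches the boundary of $\mathcal B_2$. Thus $\beta^*$ is stable.

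\emph{Step 3: convergence.}
By \eqref{L2}, the Lipschitz function $\omega$ lies in $L^2$, so $\omega\to0$. Then $x\to0$, and $z\to0$ by \eqref{zbound}. By \eqref{mono}, $|\eta(t)-\eta(t')|\le C|z(t)-z(t')|$. Hence $\eta$ has a limit $\eta^\infty$, and $z(\eta^\infty)=0$. \hfill$\blacksquare$

\emph{Proof of Corollary \ref{cor:local}:}
Drop the index $j$ and define
\[
m(t)=\inf_{0\le t'\le t}[M(t')+\nu(t-t')].
\]
Then $m-\nu t$ is non-increasing, $m\ge M^0$, and $y=M-m\in[0,\sigma]$. With $y_0=\sqrt{M^0(M^0+\sigma)}-M^0$ we have
\[
\frac{(y-y_0)^2}{M}\le\frac{(y-y_0)^2}{M^0+y}\le\delta^2 ,
\]
because the middle expression is convex in $y$ and equals $\delta^2$ at $y=0$ and at $y=\sigma$. Completing the square gives
\[
\alpha M\dot w^2+Mw\dot w\ge(m+y_0)w\dot w-\frac{\delta^2}{4\alpha}w^2 .
\]
If $\alpha=\sigma=0$, this is an identity with the last term omitted. Moreover, $\int(m+y_0)w\dot w=-\frac12\int w^2dm\ge-\frac\nu2\int w^2$.

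The edge weights of $L$ are at most $B_{jk}$, so $2|w_jw_k|\le w_j^2+w_k^2$ gives
\[
w^TALw\le\sum_jw_j^2\sum_{k\sim j}B_{jk}\frac{3\alpha_j+\alpha_k}{2}.
\]
For equal $\alpha_j$ we may use $w^TLw\le\lambda_{\max}(L)|w|^2$ instead. Thus \eqref{local} implies Assumption~\ref{as:Q}. \hfill$\blacksquare$

\emph{Proof of Theorem \ref{thm:rate}:}
Take $M$ right continuous and define the non-negative measures $d\mu_j=2\rho_jdt-dM_j$. As in \cite{ktp}, let $V=\frac12\omega^TM\omega+V_P+\sum_jV_j$. Since $\omega$ is continuous, the product rule for functions of bounded variation gives, near $\beta^*$,
\[
dV\le-\tfrac12\textstyle\sum_j\omega_j^2\,d\mu_j .
\]
Because $M_j\ge M_j^0$, this proves stability. It also shows that $\int_0^\infty\omega_j^2d\mu_j<\infty$ for solutions that start near $\beta^*$.

\emph{Case (i).}
Here $\omega\in L^2$ and $\dot\omega$ is bounded, so $\omega$, $x$ and $s$ tend to zero. Let $\eta^\infty$ be the minimizer of $V_P$ near $\eta^*$ on the affine space $\eta(0)+\operatorname{range}H^T$. Then $z(\eta^\infty)=0$. Write $\eta-\eta^\infty=H^T\theta$ with $\theta\perp\mathbf1$, so that $\theta$ is bounded and $|\dot\theta|\le|\omega|$. By \eqref{mono}, \eqref{swing} and integration by parts,
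\begin{multline*}
c\int_0^T|\eta-\eta^\infty|^2\le\int_0^T\big(\theta^Ts+\dot\theta^TM\omega\big)dt\\
-\big[\theta^TM\omega\big]_0^T+\sum_j\int_0^T\theta_j\omega_j\,dM_j .
\end{multline*}
Both $M_j(T)$ and the total variation of $M_j$ on $[0,T]$ are $O(T)$. Also $\int_0^T(1+t)|\omega|^2=o(T)$, since $\omega\in L^2$. So every term on the right is $o(T)$, and so is $\int_0^T\omega^TM\omega$. The average of $V-V_P(\eta^\infty)$ over $[0,T]$ therefore tends to zero. This function is non-negative and non-increasing, so it tends to zero itself, and $\eta\to\eta^\infty$.

\emph{Case (ii).}
It suffices to show that $\omega\to0$, since the rest of Step~3 above then applies. Suppose that $|\omega(t_l)|\ge c$ along a sequence $t_l\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of $(M,\beta)(t_l+\cdot)$ converges locally uniformly. The limit, again written $(M,\beta)$, solves the system on $\R$, has $M$ bounded and continuous, and has $\omega(0)\ne0$. Since the integrals $\int\omega_j^2d\mu_j$ were finite, the limit has the following property:
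\begin{quote}
$(*)$ $M_j-2\rho_jt$ is constant on every interval on which $\omega_j$ has no zero.
\end{quote}

We claim that $\beta$ is real analytic. Fix $t_0$ and put $\hat M_j=M_j(t_0)+2\rho_j(t-t_0)$. Let $\hat\beta$ be the local solution with inertia $\hat M$ and $\hat\beta(t_0)=\beta(t_0)$, which is analytic. Let $\mathcal J$ be the set of buses at which $M_j$ and $\hat M_j$ do not agree on any neighbourhood of $t_0$. By $(*)$ and continuity, $t_0$ is a non-isolated zero of $\omega_j$ for each $j\in\mathcal J$.

Near $t_0$, the function $\hat\beta$ solves the system with inertia $M$ up to the residuals $(1-\hat M_j/M_j)\dot{\hat\omega}_j$, $j\in\mathcal J$. Suppose that $\hat\omega_j\not\equiv0$ for some $j\in\mathcal J$, and let $p\ge1$ be the least order of vanishing at $t_0$ among these functions. The residuals are $o(|t-t_0|^{p-1})$, so Gronwall's inequality gives $\beta-\hat\beta=o(|t-t_0|^p)$. At a bus attaining $p$, the zero of $\omega_j$ at $t_0$ is then isolated, a contradiction. Hence the residuals vanish and $\beta=\hat\beta$ near $t_0$, which proves the claim.

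A component $\omega_j\not\equiv0$ thus has only isolated zeros. By $(*)$, $M_j-2\rho_jt$ is constant on $\R$, which contradicts the boundedness of $M_j$. \hfill$\blacksquare$

Theorem~\ref{thm:converse} rests on two propositions. For a compactly supported angle signal $\theta$, put $w=\dot\theta$ and $\tilde s=M\dot w+L\theta$. This $\tilde s$ is the supply needed to produce $\theta$ in the linearized network. Define
\[
I_j(\theta)=\int(w_j\tilde s_j+\rho_jw_j^2),\quad
J_j(\theta)=\int(\dot w_j\tilde s_j-K_jw_j^2),
\]
where $J_j$ is used only if $K_j<\infty$. Integration by parts gives
\begin{equation}\label{sumQ}
\textstyle\sum_j(I_j+\alpha_jJ_j)(\theta)=Q_\alpha(w).
\end{equation}

\begin{proposition}\label{prop:sep}
Under the hypotheses of Theorem~\ref{thm:converse}, there are $\theta^1,\dots,\theta^l\in C_c^\infty(0,\infty)$ such that all the sums $\sum_iI_j(\theta^i)$ and $\sum_iJ_j(\theta^i)$ are negative.
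\end{proposition}

\emph{Proof of Proposition \ref{prop:sep}:}
Finite sums of the vectors $(I(\theta),J(\theta))$ form a convex cone. Suppose that it misses the open negative orthant. By separation there are $c_j\ge0$ and an admissible $\alpha$, not all zero, such that
\[
\textstyle\sum_j(c_jI_j+\alpha_jJ_j)(\theta)\ge0,\qquad\theta\in C_c^\infty(0,\infty).
\]
Replace $\theta$ by $\theta(t/N)$ and let $N\to\infty$. Since $M$ is bounded, only the term $\int\dot\theta^T\diag(c_j)L\theta$ survives, so this term is non-negative for all $\theta$. Time reversal changes its sign, so it is always zero. Hence $\diag(c_j)L$ is symmetric, and by connectedness all $c_j$ are equal.

If their common value is zero, then some $\alpha_j>0$. For $\theta=e_j\psi(t/N)$ with $\psi\not\equiv0$, the sum equals
\[
-\alpha_j(L_{jj}+K_j)N^{-1}\!\int\dot\psi^2+O(N^{-3}),
\]
which is negative for large $N$. We may therefore normalize $c_j=1$.

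By \eqref{sumQ}, $Q_\alpha(w)\ge0$ for all $w\in C_c^\infty(0,\infty)$ with zero integral. Such $w$ are dense in $H_0^1$, because the integral can be removed by subtracting a fixed vector multiple of $N^{-1}\psi(t/N)$, whose $H^1$ norm tends to zero. So $Q_\alpha\ge0$ on $H^1_0$, contrary to the hypothesis. \hfill$\blacksquare$

\begin{proposition}\label{prop:real}
Let $M$ be bounded and $T$-periodic. Suppose that some $\theta^0\in C_c^\infty(0,T)$ makes all $I_j$ and $J_j$ negative. Then there are supplies with constants $(\rho_j,K_j)$, and with the properties listed after Theorem~\ref{thm:converse}, that make $\beta^*$ unstable.
\end{proposition}

\emph{Proof of Proposition \ref{prop:real}:}
We give each supply an oscillator that plays back the required power at growing amplitude, and that is damped when the frequency departs from the intended waveform.

\emph{Step 1: the waveform.}
Approximate $M_j\ddot\theta_j^0$ in $L^2$ by $y_j^0\in C_c^\infty(0,T)$ with $\int y_j^0/M_j=\int ty^0_j/M_j=0$. This is possible because a dense subspace meets a closed subspace of finite codimension in a dense subset of the latter. Integrating $y_j^0/M_j$ twice gives a new $\theta^0$, compactly supported in $(0,T)$, for which $w^0=\dot\theta^0$ and $y^0=M\dot w^0$ are Lipschitz. The strict inequalities persist, since $I_j$ and $J_j$ are continuous in $H^2(0,T)$. As $I_j<0$, no component $w_j^0$ vanishes identically.

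For $\lambda\in[0,1]$, let $\vartheta$, $v$ and $y$ be the $T$-periodic extensions of $e^{-\lambda t}\theta^0$, $e^{-\lambda t}w^0$ and $e^{-\lambda t}y^0$. They are Lipschitz uniformly in $\lambda$. The signal $\theta=e^{\lambda t}\vartheta$ satisfies $\dot\theta=e^{\lambda t}v$ and $M\ddot\theta=e^{\lambda t}y$.

\emph{Step 2: the supplies.}
Fix a bus $j$, and drop the index from its scalar quantities. Write $x\in\R^2$ in polar form, with radius $r$ and angle $2\pi\varphi/T$. Put $\kappa=\rho+1$ and
\begin{gather*}
Z(r,\varphi)=ry(\varphi)+z_j\big(\eta^*+rH^T\vartheta(\varphi)\big)+\kappa rv(\varphi),\\
e=\omega-rv(\varphi),\qquad \ell=\min\{|e|,r\}.
\end{gather*}
The supply is
\begin{equation}\label{osc}
\dot\varphi=1,\qquad\dot r=\lambda r-\ell,\qquad s=Z(r,\varphi)-\kappa\omega .
\end{equation}
These maps are Lipschitz in $(x,\omega)$. Indeed, $e$, $\ell$ and $Z$ are Lipschitz, and so is $\ell x/r$ because $0\le\ell\le r$. The state $x=0$ is an equilibrium for every input.

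For any $r_0>0$, the nonlinear network has the exact solution $r_j=r_0e^{\lambda t}$, $\varphi_j=t$,
\[
\omega=r_0e^{\lambda t}v(t),\qquad\eta=\eta^*+r_0e^{\lambda t}H^T\vartheta(t).
\]
Along it, $e=0$ at every bus and $s=M\dot\omega+z$. If $\lambda>0$, this solution is unbounded however small $r_0$ is. It remains to verify the assumptions for small $\lambda>0$.

\emph{Step 3: the dissipation inequalities.}
Let $\zeta=y+(L\vartheta)_j+\kappa v$. For $r\le1$, and uniformly in $\lambda$,
\[
Z=r\zeta+O(r^2),\qquad\dot Z=r\zeta'+O(r^2+\lambda r+\ell).
\]
Put $a_1=v^2-v\zeta$ and $a_2=Kv^2+v\zeta'$. Their means $\bar a_1,\bar a_2$ are continuous in $\lambda$. At $\lambda=0$ they equal $-I_j/T$ and $-J_j/T$, which are positive. Define the periodic functions
\[
P_i(\varphi)=P_0+2\int_0^\varphi(a_i-\bar a_i),\qquad i=1,2,
\]
and set
\[
V=\tfrac12P_1r^2,\qquad U=\tfrac\kappa2\omega^2-Z\omega+\tfrac12P_2r^2 .
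\]
If $K=\infty$, omit $a_2$, $P_2$ and $U$. The function $V$ is $C^1$ and $U$ is continuous. Substitute $\omega=rv+e$, and use $\ell\le|e|$ and $\ell\le r$. This gives
\begin{align*}
-\omega s-\rho\omega^2-\dot V&=\omega^2-\omega Z-\dot V\\
&\ge(\bar a_1-\lambda P_1-Cr)r^2\\
&\quad+e^2-Cr|e|+P_1r\ell,\\
-s\dot\omega+K\omega^2-\dot U&=K\omega^2+\omega\dot Z-\tfrac{d}{dt}\big(\tfrac12P_2r^2\big)\\
&\ge(\bar a_2-\lambda P_2-C\lambda-Cr)r^2\\
&\quad+Ke^2-Cr|e|+P_2r\ell ,
\end{align*}
with $C$ independent of $\lambda$ and $P_0$. The second estimate holds almost everywhere, which suffices because $\dot\varphi=1$. When $x=0$, both dissipation inequalities are immediate.

For $k>0$, the expression $ke^2-Cr|e|+Pr\ell$ is non-negative once $P\ge\max\{C,C^2/(4k)\}$, as one sees by treating $|e|\le r$ and $|e|\ge r$ separately. Choose $P_0$ so large that this applies to both estimates for all $\lambda\in[0,1]$. Then choose $\lambda>0$ small, and restrict to small $r$. Both right sides are now non-negative, and $V$ is positive definite.

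\emph{Step 4: stability of the supplies.}
For $r>0$,
\[
\dot r/r=\lambda-\min\{|\omega/r-v|,1\}.
\]
Since $w_j^0$ is non-zero with zero integral, it takes both signs. So there is $c_0>0$, independent of $\lambda$, with $\int_0^T\min\{v_\pm,1\}\ge c_0$, where $v_\pm$ are the positive and negative parts of $v$. Take $\lambda T<c_0/2$.

Over a period in which $\omega$ does not change sign, $r$ is multiplied by at most $e^{\lambda T-c_0}<1$. This gives global exponential stability for every constant input, and $r\to0$ for every input with a non-zero limit.

Now suppose that $\omega\to0$. If $|\omega|\le c_0r/(2T)$ throughout a period, then $r$ is multiplied by at most $e^{\lambda T-c_0/2}<1$. Otherwise, at the end of the period, $r\le C\sup|\omega|$ with the supremum taken over that period. Hence $r\to0$ in this case too. One small $\lambda$ serves for all buses. \hfill$\blacksquare$

\emph{Proof of Theorem \ref{thm:converse}:}
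Take $\theta^1,\dots,\theta^l$ from Proposition~\ref{prop:sep}, and let $(0,T)$ contain their supports. Under $M^{[T]}$, the signal $\theta^0(t)=\sum_i\theta^i(t-(i-1)T)$ makes all $I_j$ and $J_j$ negative, because its summands have disjoint supports. Apply Proposition~\ref{prop:real} with period $lT$. If $M$ is periodic, take $T$ to be a multiple of its period. \hfill$\blacksquare$

\emph{Proof of Corollary \ref{cor:exact}:}
(i) Lowering every $\rho_j$ by $\epsilon$ lowers $Q_\alpha(w)$ by $\epsilon\int|w|^2$. If Assumption~\ref{as:Q} holds, it persists for small $\epsilon$, and Theorem~\ref{thm:main} applies. If it fails, Theorem~\ref{thm:converse} applies to the lowered constants for every $\epsilon$.

(ii) Sufficiency follows from Theorem~\ref{thm:rate}. For necessity, take all $K_j=\infty$, so that only $\alpha=0$ is admissible. By Theorem~\ref{thm:converse}, $Q_0\ge0$. That is, $\int(M_j-2\rho_jt)(\psi^2)'dt\ge0$ for all $j$ and all scalar $\psi\in C_c^\infty(0,\infty)$. Taking $\psi^2$ to be the translates of a mollifier shows that the mollifications of $M_j-2\rho_jt$ are non-increasing, which gives the claim.

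(iii) The first statement is \eqref{identical} with $\nu=0$. For the second, put $\Lambda=K+\lambda_{\max}(L)$. Let every inertia equal $m(t)$, where $m=M^0$ before a time $t_1$ and $m=M^1$ after it. Let $\psi=e^{a(t-t_1)}$ before $t_1$ and $\psi=e^{-b(t-t_1)}$ after it. On the whole line,
\[
\int(m\psi\dot\psi+\rho\psi^2)=\frac{M^0-M^1}2+\frac\rho2\Big(\frac1a+\frac1b\Big).
\]
By hypothesis this is negative at $a=\sqrt{\Lambda/M^0}$, $b=\sqrt{\Lambda/M^1}$. For slightly smaller $a$ and $b$ it remains negative, and also $\int(m\dot\psi^2-\Lambda\psi^2)<0$. For large $t_1$, both inequalities survive a cutoff that places $\psi$ in $H^1_0$. If $h$ is a unit eigenvector of $L$ for $\lambda_{\max}(L)$, then
\[
Q_\alpha(h\psi)=\int(m\psi\dot\psi+\rho\psi^2)+h^TAh\int(m\dot\psi^2-\Lambda\psi^2).
\]
This is negative for every $\alpha$, so Theorem~\ref{thm:converse} applies. \hfill$\blacksquare$

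\emph{Proof of Theorem \ref{thm:linear}:}
We use parametric resonance \cite{ys} with a smoothed sawtooth. Choose $\xi>0$ with $\re G_k(i\xi)<\nu/2$. Let $\bar M$ be diagonal, with $\bar M_k=1$ and all other entries large. Then $\bar M^{-1}L$ is close to $e_ke_k^TL$. Its largest eigenvalue is therefore simple, with an eigenvector $h$ close to $e_k$, normalized by $h_k=1$. In particular, $\bar G=\sum_jh_j^2G_j(i\xi)$ satisfies $\re\bar G<\nu/2$. Multiply $\bar M$ by a scalar so that this eigenvalue equals $\xi^2$.

Choose an integer $l$ with $\nu(1-1/l)/2>\re\bar G$, and put
\[
v(t)=-\frac{\im\bar G}{\xi}-\frac\nu\xi\sum_{p=1}^{l-1}\Big(1-\frac pl\Big)\frac{\sin2p\xi t}{p}.
\]
Then $\dot v=\nu(1-\mathcal F_l(2\xi t))\le\nu$, where $\mathcal F_l\ge0$ is the Fej\'er kernel. Take $M=N\bar M+ve_ke_k^T$ and $\varepsilon=1/N$. In terms of bus angles $\theta$, the linearized swing equation is
\[
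\bar M\ddot\theta+L\theta=\varepsilon(s-v\ddot\theta_ke_k).
\]

Let $\Pi(\varepsilon)$ be the monodromy matrix of this equation, together with the supplies, over the period $\pi/\xi$. The matrix $\Pi(0)$ is block triangular. The supply multipliers lie inside the unit circle, and the other network modes have frequencies in $[0,\xi)$. Hence $-1$ is a semisimple eigenvalue of $\Pi(0)$ of multiplicity two. Its eigenspace corresponds to the solutions $\theta=h(a\cos\xi t+b\sin\xi t)$ with the supplies in steady state. The coordinates of its eigenprojection $\mathcal P$ are $(q,\dot q/\xi)$, where $q=h^T\bar M\theta/m$ and $m=h^T\bar Mh$. By \cite[Ch.~II, Thm.~2.3]{kato}, each eigenvalue $\gamma$ of $\mathcal P\Pi'(0)\mathcal P$ on the range of $\mathcal P$ gives an eigenvalue $-1+\varepsilon\gamma+o(\varepsilon)$ of $\Pi(\varepsilon)$.

We have $m(\ddot q+\xi^2q)=\varepsilon\Phi$, where $\Phi=h^Ts-v\ddot\theta_k$. Variation of constants in $q=a\cos\xi t+b\sin\xi t$ gives
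\[
\dot a=-\frac{\varepsilon\Phi}{m\xi}\sin\xi t,\qquad\dot b=\frac{\varepsilon\Phi}{m\xi}\cos\xi t .
\]
Along the unperturbed solution with $(a,b)=(1,0)$,
\[
\Phi=\xi\re\bar G\sin\xi t+(\xi\im\bar G+\xi^2v)\cos\xi t .
\]
Integrate over $[0,\pi/\xi]$. To first order, $b$ does not change, and $a$ increases by $\varepsilon\Delta$, where
\[
\Delta=\frac{\pi}{2m\xi}\Big(\frac\nu2\Big(1-\frac1l\Big)-\re\bar G\Big)>0 .
\]
At time $\pi/\xi$ we have $(q,\dot q/\xi)=-(a,b)$, so $\gamma=-\Delta$ is an eigenvalue. For large $N$ there is thus a Floquet multiplier of modulus greater than one. The corresponding solution is not a constant common shift of the angles, so it also grows in the variables $(\eta,\omega,x)$. Instability follows from the principle of linearized instability for periodic systems. \hfill$\blacksquare$

\emph{Proof of Proposition \ref{prop:sine}:}
The cancellation below is of Manley--Rowe type \cite{manley}. Assumption~\ref{as:pass} gives $\re G_j(i\xi)\ge\rho_j$ for all $\xi$. Suppose that the linearization has a Floquet multiplier on the unit circle. The corresponding solution is smooth and has $\omega=\sum_lw^le^{i\xi_lt}$, where $\xi_l=\xi+l\Omega$ and $0\le\xi<\Omega$. Write $\mu$, $\bar M$ and $G$ for the diagonal matrices of the bus quantities. For $\xi_l\ne0$,
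\begin{multline*}
\Big(i\xi_l\bar M+\frac{L}{i\xi_l}+G(i\xi_l)\Big)w^l\\
+\frac i2\mu\big(\xi_{l-1}w^{l-1}+\xi_{l+1}w^{l+1}\big)=0 .
\end{multline*}
Multiply by $|\xi_l|(w^l)^*$, take real parts and sum over $l$. The terms in $\bar M$ and $L$ vanish. The two terms that couple $l$ and $l+1$ cancel unless $l=-1$. Therefore
\begin{align*}
\sum_{j,l}\rho_j|\xi_l||w_j^l|^2&\le\sum_j\mu_j\xi(\Omega-\xi)|w_j^0||w_j^{-1}|\\
&\le\sum_j\frac{\mu_j\Omega}4\sum_l|\xi_l||w^l_j|^2 .
\end{align*}
So $w^l=0$ whenever $\xi_l\ne0$, and the solution is an equilibrium of the linearization. Its frequencies are equal, and summing the swing equations shows that they are zero. Then $x=0$, and the angle deviations vanish because $H$ is injective on a tree. This is a contradiction.

The same argument excludes multipliers on the unit circle when $\mu$ is scaled by any factor in $[0,1]$. At $\mu=0$ the equilibrium is stable by Theorem~\ref{thm:main}, so all multipliers lie inside the circle. By continuity they remain inside, which gives exponential stability. \hfill$\blacksquare$

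\begin{thebibliography}{99}
\bibitem{ulbig} A. Ulbig, T. S. Borsche and G. Andersson, ``Impact of low rotational inertia on power system stability and operation,'' \emph{IFAC Proc. Volumes}, vol. 47, pp. 7290--7297, 2014.
\bibitem{alipoor} J. Alipoor, Y. Miura and T. Ise, ``Power system stabilization using virtual synchronous generator with alternating moment of inertia,'' \emph{IEEE J. Emerg. Sel. Topics Power Electron.}, vol. 3, 2015.
\bibitem{fritzsch} J. Fritzsch and P. Jacquod, ``Stabilizing large-scale electric power grids with adaptive inertia,'' arXiv:2311.01350.
\bibitem{guo} Y. Guo and T. H. Summers, ``A performance and stability analysis of low-inertia power grids with stochastic system inertia,'' arXiv:1903.00635.
\bibitem{srivastava} P. Srivastava, P. Hidalgo-Gonzalez and J. Cort\'es, ``Learning invariant stabilizing controllers for frequency regulation under variable inertia,'' arXiv:2203.04502.
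\bibitem{kasis17} A. Kasis, E. Devane and I. Lestas, ``Primary frequency regulation with load-side participation: stability and optimality,'' arXiv:1602.02800.
\bibitem{pates} R. Pates and E. Mallada, ``Robust scale-free synthesis for frequency control in power systems,'' arXiv:1804.00729.
\bibitem{ktp} A. Kasis, S. Timotheou and M. Polycarpou, ``On the stability properties of power networks with time-varying inertia,'' arXiv:2301.09202.
\bibitem{megran} A. Megretski and A. Rantzer, ``System analysis via integral quadratic constraints,'' \emph{IEEE Trans. Autom. Control}, vol. 42, pp. 819--830, 1997.
\bibitem{megtre} A. Megretski and S. Treil, ``Power distribution inequalities in optimization and robustness of uncertain systems,'' \emph{J. Math. Syst. Estim. Control}, vol. 3, pp. 301--319, 1993.
\bibitem{khong} S. Z. Khong and A. van der Schaft, ``The converse of the passivity and small-gain theorems for input-output maps,'' arXiv:1707.00148.
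\bibitem{seiler} P. Seiler and J. Carrasco, ``Construction of periodic counterexamples to the discrete-time Kalman conjecture,'' arXiv:2009.02468.
\bibitem{sontag} E. D. Sontag and Y. Wang, ``New characterizations of input-to-state stability,'' \emph{IEEE Trans. Autom. Control}, vol. 41, pp. 1283--1294, 1996.
\bibitem{rantzer} A. Rantzer, ``On the Kalman--Yakubovich--Popov lemma,'' \emph{Syst. Control Lett.}, vol. 28, pp. 7--10, 1996.
\bibitem{ys} V. A. Yakubovich and V. M. Starzhinskii, \emph{Linear Differential Equations with Periodic Coefficients}. Wiley, 1975.
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. Springer, 1976.
\bibitem{manley} J. M. Manley and H. E. Rowe, ``Some general properties of nonlinear elements, Part I: General energy relations,'' \emph{Proc. IRE}, vol. 44, pp. 904--913, 1956.
\end{thebibliography}

\end{document}
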